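\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Polynomially Many Cyclic Resultants Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillar described the pairs of polynomials whose sequences of nonzero cyclic
resultants coincide. We show that for polynomials of degree at most $d$, his
description already follows from the equality of the first
$O(d^{7+\varepsilon})$ resultants. No genericity is assumed; the earlier
bounds were exponential in $d$ even for generic polynomials. In the generic
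case we find the exact number of resultants required. In particular, $d+1$ of
them determine a generic monic polynomial and $d/2+1$ determine a generic
monic reciprocal polynomial, as conjectured by Sturmfels and Zworski and by
Hillar and Levine. The uniform bound comes from an independence theorem for
products of binomials, which we prove using heights.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero polynomial $f=a_0(x-\alpha_1)\cdots(x-\alpha_d)\in\mathbb C[x]$ has
\emph{cyclic resultants}
\begin{equation}\label{rm}
r_m(f)=\Res(f,x^m-1)=a_0^m\prod_{i=1}^d(\alpha_i^m-1),\qquad m\ge1.
\end{equation}
Hillar \cite[Theorem 1.1]{hillar} found all pairs $f,g$ with
$r_m(f)=r_m(g)\neq0$ for every $m$. How much of this infinite sequence must
one actually compare? Our main result is that an initial segment of length
polynomial in the degree is always enough. We write
$u^*(x)=x^{\deg u}u(1/x)$ for the reversal of $u$.

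\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an effectively computable constant
$C(\varepsilon)$ with the following property. Let $d\ge1$ and
$N\ge C(\varepsilon)d^{7+\varepsilon}$. Let $f,g\in\mathbb C[x]$ be nonzero
polynomials of degree at most $d$, with $r_m(g)\ne0$ for $1\le m\le N$. Then
the following are equivalent.
\begin{enumerate}
\item $r_m(f)=r_m(g)$ for $1\le m\le N$.
\item $r_m(f)=r_m(g)$ for all $m\ge1$.
\item There are $u,v\in\mathbb C[x]$ with $u(0)\ne0$, and integers
$l_1,l_2\ge0$ with $l_2-l_1\equiv\deg u \pmod 2$, for which
\[
f=(-1)^{l_2-l_1}x^{l_1}vu^*,\qquad g=x^{l_2}vu.
\]
\end{enumerate}
\end{theorem}

Hillar's theorem is the equivalence of (2) and (3) when no resultant vanishes.
Our proof does not rely on it.

For generic polynomials we can say exactly how many resultants are needed.
Here \emph{generic} means outside a proper Zariski closed subset of the family
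in question, and $f$ is \emph{reciprocal} if $f=f^*$.

\begin{theorem}\label{generic}
Let $d\ge1$, with $d$ even in parts \textup{(3)} and \textup{(4)}.
\begin{enumerate}
\item For generic $f$ of degree $d$, exactly $2^{d-1}$ polynomials of degree
$d$ have the same first $d+2$ cyclic resultants as $f$, and they all have the
same full sequence.
\item A generic monic polynomial of degree $d$ is determined, among such
polynomials, by its first $d+1$ cyclic resultants.
\item A generic monic reciprocal polynomial of degree $d$ is determined, among
such polynomials, by its first $d/2+1$ cyclic resultants.
\item A generic reciprocal polynomial of degree $d$ is determined, among such
polynomials, by its first $d/2+2$ cyclic resultants.
\end{enumerate}
In each part the competing polynomials need not be generic. If $\nu$ is the
number of resultants named, then exactly $\varphi(1)\cdots\varphi(\nu-1)$
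members of the family share the first $\nu-1$ resultants of a generic member,
where $\varphi$ is Euler's function. Thus $\nu$ is optimal for $d\ge4$,
$d\ge3$, $d\ge6$ and $d\ge4$, respectively.
\end{theorem}

\begin{example}\label{sextics}
Genericity cannot be dropped from Theorem \ref{generic}. The monic reciprocal
sextics
\[
x^6+2x^5+3x^4+3x^2+2x+1\qquad\text{and}\qquad x^6+3x^4+4x^3+3x^2+1
\]
both have $(r_1,r_2,r_3,r_4)=(12,48,108,768)$. \qed
\end{example}

Interest in such bounds comes from settings in which the resultants can be
observed and the polynomial cannot. If an ergodic endomorphism $T$ of
$\mathbb R^d/\mathbb Z^d$ is given by a matrix with characteristic polynomial
$f$, then $T^m$ has $|r_m(f)|$ fixed points \cite{ward}. If $f$ is the
Alexander polynomial of a knot, a nonzero $|r_m(f)|$ is the order of the first
homology of the $m$-fold cyclic branched cover; see \cite{braunling,ueki} for
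uses of Hillar's theorem in this subject. Point counts of abelian varieties
over finite fields are cyclic resultants as well \cite{kedlaya}.

The first uniqueness theorem is due to Fried \cite{fried}, who treated real
reciprocal polynomials. Both he and Hillar work with a generating function of
the whole sequence. Hillar and Levine \cite{hl} then showed that $2^{d+1}$
resultants determine a generic monic polynomial and that $2\cdot3^{d/2}$
determine a generic monic reciprocal one. We know of no better general bounds.
They reflect the fact that \eqref{rm} expands into $2^d$ geometric sequences,
which also shows directly that (1) implies (2) in Theorem \ref{main} when
$N=2^{d+1}$. Linear bounds are known for Weil polynomials of abelian varieties
over large finite fields, by work of Kedlaya \cite{kedlaya} and of Chidambaram
and Keller \cite{ck}. Those results use the integrality of the coefficients
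and the size of the roots.

Parts (2) and (4) of Theorem \ref{generic} form the conjecture of Sturmfels
and Zworski as recorded in \cite[Conjecture 5.1]{hillar}. Part (2) is also
\cite[Conjecture 1.3]{hl}, where it is reported as verified for $d\le4$. Part
(3) is the Sturmfels--Zworski conjecture as stated in \cite[\S9]{kedlaya} and
\cite{ck}. It appears without the word ``generic'' in
\cite[Conjecture 1.2]{hl}, and Example \ref{sextics} shows that the word is
needed.

The applications above involve absolute values, for which we have the
following finite form of \cite[Theorem 1.8]{hillar}. For the rest of the
introduction, $N$ is as in Theorem \ref{main}.

\begin{theorem}\label{real}
Let $f,g\in\mathbb R[x]$ have degree at most $d$, and suppose that
$|r_m(f)|=|r_m(g)|\ne0$ for $1\le m\le N$. Then $f=\pm x^{l_1}vu^*$ and
$g=x^{l_2}vu$ for some $u,v\in\mathbb C[x]$ with $u(0)\neq0$ and some
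$l_1,l_2\ge0$. Moreover, $|r_m(f)|=|r_m(g)|$ for all $m$.
\end{theorem}

\begin{corollary}
Let $T,T'$ be ergodic endomorphisms of tori of dimension at most $d$. If $T^m$
and $T'^m$ have equally many fixed points for $1\le m\le N$, then they do so
for all $m$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{real} to the characteristic polynomials.
\end{proof}

Fried's theorem and its complex version \cite[Corollary 1.12]{hillar} become
finite in the same way.

\begin{corollary}
Let $f,g$ be reciprocal of degree at most $d$. If $r_m(f)=r_m(g)\ne0$ for
$1\le m\le N$, then $f=g$. If $f,g$ are real and $|r_m(f)|=|r_m(g)|\ne0$ for
$1\le m\le N$, then $f=\pm g$.
\end{corollary}

\begin{proof}
Theorem \ref{main} or \ref{real} gives $f(x)f(1/x)=g(x)g(1/x)$, that is,
$x^{-\deg f}f^2=x^{-\deg g}g^2$. Since $f(0)g(0)\ne0$, the degrees agree and
$f=\pm g$. In the first case $r_1$ fixes the sign.
\end{proof}

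Section \ref{binomials} is devoted to an independence theorem for products of
binomials, which is the main ingredient of Theorems \ref{main} and \ref{real}.
Section \ref{norms} studies cyclotomic norms in preparation for Theorem
\ref{generic}, and may be read separately. The three theorems are proved in
Section \ref{proofs}, and Section \ref{reconstruction} discusses
reconstruction.

\section{Products of Binomials}\label{binomials}

Dividing the resultants of one polynomial by those of another leads to the
following problem: for how long can a product of powers of binomials
$\gamma^m-1$ imitate a geometric sequence?

\begin{theorem}\label{indep}
For $0<\varepsilon<1$ there is an effectively computable
$K_0(\varepsilon)\ge2$ such that the following holds for all integers
$K\ge K_0(\varepsilon)$. Let $s\ge1$, and let
$\gamma_1,\dots,\gamma_s\in\mathbb C^*$ satisfy $\gamma_i\ne\gamma_j^{\pm1}$
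for $i\ne j$ and $\gamma_i^m\ne1$ for $1\le m\le K^7$. Let $e_1,\dots,e_s$ be
nonzero integers with $D=\sum_i|e_i|\le K^{1-\varepsilon}$. Then there is no
$c\in\mathbb C^*$ such that
\begin{equation}\label{relation}
\prod_{i=1}^s(\gamma_i^m-1)^{e_i}=c^m\qquad\text{for }1\le m\le K^7.
\end{equation}
\end{theorem}

\begin{example}
The initial segment cannot be replaced by an arbitrary large set of exponents.
If $\gamma\ne0$ is not a root of unity, then
\[
(\gamma^{2m}-1)(\gamma^m-1)^{-1}((-\gamma)^m-1)^{-1}=(-1)^m
\]
for every odd $m$. \qed
\end{example}

Here is the plan. We may take the $\gamma_i$ to be algebraic. If one of them
has height greater than $K^{-4}$, we show that the factors in \eqref{relation}
have too few common divisors to cancel. If all the heights are smaller, the
conjugates are well distributed in angle, and we can compare Fourier
coefficients in the logarithm of \eqref{relation}. In both cases a truncated
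M\"obius inversion isolates one exponent $e_i$ and shows that $|e_i|<1$.

Several of the tools are borrowed. We measure common divisors by local
heights, as in \cite{silverman}. Lemma \ref{gcd} adapts the pigeonhole
argument of Matthews \cite{matthews}; it is an averaged but uniform substitute
for the gcd bound of Bugeaud, Corvaja and Zannier \cite{bcz}. Lemma
\ref{fejer} is a quantitative statement in the spirit of Bilu's
equidistribution theorem \cite{bilu}, and its use of the Fej\'er kernel goes
back to Blanksby and Montgomery \cite{bm}. Truncated M\"obius inversion was
applied to cyclic resultants by Kedlaya \cite[\S8]{kedlaya}, and the weights
$\mu(k)/\varphi(k)$ in Lemma \ref{smallheight} are those of Selberg's sieve.

Throughout this section $K$ is a large integer and
\[
Q=K^3,\qquad M=K^6,\qquad N=K^7.
\]
We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ absolute. We write
$X\lesssim Y$ if for each $\eta>0$ we have $|X|\le C_\eta K^\eta Y$, with
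$C_\eta$ depending only on $\eta$. All these constants are effective. We use
the standard estimates $\tau(n)\le C_\eta n^\eta$ for the number of divisors
and $n/\varphi(n)\ll\log 2n$.

Let $F$ be a number field. For each place $v$, let $|\cdot|_v$ extend the
usual real or $p$-adic absolute value of $\mathbb Q$, and abbreviate
\[
\int x_v=\sum_v\frac{[F_v:\mathbb Q_v]}{[F:\mathbb Q]}\,x_v.
\]
The Weil height of $\gamma\in F^*$ is $h(\gamma)=\int\log^+|\gamma|_v$. It
satisfies $h(\gamma^a)=|a|h(\gamma)$ and
$h(\gamma\delta)\le h(\gamma)+h(\delta)$. Put $\chi_v=1$ at archimedean places
and $\chi_v=0$ at finite ones, so $\int\chi_v=1$. For an integer $a\neq0$ put
$L_v(a)=\bigl|\log|a|_v\bigr|$, so $\int L_v(a)=2\log|a|$. For $\gamma\ne1$
let
\[
\lambda_v(\gamma)=\log^+|\gamma|_v-\log|1-\gamma|_v.
\]
Then $\int\lambda_v(\gamma)=h(\gamma)$ by the product formula. We also need a
nonnegative variant:
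\[
\kappa_v(\gamma)=
\begin{cases}
-\log\min(1,|1-\gamma|_v)&\text{if $v$ is finite},\\
-\log\min(1,|\Log\sigma\gamma|)&\text{if $v$ comes from }
\sigma:F\to\mathbb C.
\end{cases}
\]
Here $\Log$ is the principal logarithm, and $\kappa_v(1)=\infty$. Both
$\lambda_v$ and $\kappa_v$ are invariant under $\gamma\mapsto\gamma^{-1}$.

\begin{lemma}\label{local}
Let $\gamma,\delta\in F^*$ and $a,b\in\mathbb Z$.
\begin{enumerate}
\item If $\gamma\ne1$, then $|\kappa_v(\gamma)-\lambda_v(\gamma)|\le\chi_v$,
and so $|\int\kappa_v(\gamma)-h(\gamma)|\le1$.
\item If $(a,b)\ne(0,0)$, then $\kappa_v(\gamma^a\delta^b)\ge
\min(\kappa_v(\gamma),\kappa_v(\delta))-\chi_v\log(|a|+|b|)$.
\item If $a\ne0$ and $\kappa_v(\gamma)>L_v(a)$, then
$\kappa_v(\gamma^a)=\kappa_v(\gamma)-\log|a|_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be finite. Then $\kappa_v=\lambda_v$, and the sets
$\{\kappa_v\ge t\}$ are groups, which gives (1) and (2). In (3) we may take
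$a>0$. The hypothesis says $|1-\gamma|_v<|a|_v$, so
$|1+\gamma+\dots+\gamma^{a-1}|_v=|a|_v$.

Let $v$ be archimedean. For $0<|z|\le1$ we have $|1-z|\le\min(2,|\Log z|)$,
and $|\Log z|\le2|1-z|$ if $|1-z|\le1/2$. Hence
$|\kappa_v-\lambda_v|\le\log2$. Part (2) follows from
$|\Log zz'|\le|\Log z|+|\Log z'|$. Part (3) holds because $\Log z^a=a\Log z$
when $|a\Log z|<1$.
\end{proof}

The quantity $\int\min(\kappa_v(\gamma),\kappa_v(\delta))$ plays the role of
$\log\gcd(\gamma-1,\delta-1)$. We shall evaluate its average
\[
[\gamma,\delta]=\frac2{M^2}\sum_{m=1}^M\int
\min\bigl(\kappa_v(\gamma^m),\kappa_v(\delta^m)\bigr)
\]
up to an error of size
\[
E(\gamma,\delta)=\frac{h(\gamma)+h(\delta)}Q+\frac{\log K}M.
\]
Let $B$ be the set of nonzero $(a,b)\in\mathbb Z^2$ with $|a|,|b|\le Q$. Call
$\gamma$ and $\delta$ \emph{related} if $\gamma^a\delta^b=1$ for some
$(a,b)\in B$.

\begin{lemma}\label{gcd}
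If $\gamma,\delta\in F^*$ are not related, then
$[\gamma,\delta]\ll E(\gamma,\delta)$.
\end{lemma}

\begin{proof}
Fix $v$ and extend it to an algebraic closure $\overline F$. For
$1\le m\le M$ put
\[
x_m=\min\bigl(\kappa_v(\gamma^m),\kappa_v(\delta^m)\bigr)-
\begin{cases}L_v(m)&\text{if $v$ is finite},\\
2\log M&\text{otherwise}.\end{cases}
\]
For $t>0$ let $S=\{m\le M:x_m>t\}$. We claim that
\begin{equation}\label{count}
|S|\le\bigl|\{(a,b)\in B:\kappa_v(\gamma^a\delta^b)>t\}\bigr|.
\end{equation}
Assume $S$ is nonempty. We first find a subgroup $\Gamma\subseteq\mathbb Z^2$
whose index $n$ divides every $m\in S$, and such that
$\kappa_v(\gamma^a\delta^b)>t$ on $\Gamma\cap B$.

Suppose $v$ is finite, and let $U$ be the group of $z\in\overline F^*$ with
$|z-1|_v<e^{-t}$. Take $m\in S$, and let $\zeta$ be an $m$-th root of unity
nearest to $\gamma$. Any other one, $\zeta'$, has
$|\gamma-\zeta'|_v\ge|\zeta-\zeta'|_v$. Therefore
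\[
|m|_v\,|\gamma-\zeta|_v\le|\gamma^m-1|_v<|m|_v\,e^{-t},
\]
and $\gamma\in\zeta U$. The same reasoning applies to $\delta$. So the image of
the map $\mathbb Z^2\to\overline F^*/U$, $(a,b)\mapsto\gamma^a\delta^b$, lies
in the image of the $m$-th roots of unity, and its order divides $m$. Let
$\Gamma$ be the kernel.

Suppose $v$ is archimedean, and regard $\gamma,\delta$ as complex numbers. For
$m\in S$ we can write $\gamma=\zeta e^w$ and $\delta=\zeta'e^{w'}$ with
$\zeta^m=\zeta'^m=1$ and $|w|,|w'|<e^{-t}/M^2$. Distinct roots of unity of
order at most $M$ are separated by an angle of at least $2\pi/M^2$, so $\zeta$
and $\zeta'$ do not depend on $m\in S$. Let $\Gamma$ be the kernel of
$(a,b)\mapsto\zeta^a\zeta'^b$. On $\Gamma\cap B$ we have
$|\Log\gamma^a\delta^b|<2Qe^{-t}/M^2\le e^{-t}$, as required.

In either case $|S|\le\lfloor M/n\rfloor$. The set $\{0,\dots,Q\}^2$ has more
than $M$ points, so some coset of $\Gamma$ contains at least
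$\lfloor M/n\rfloor+1$ of them. Subtracting one of these points from the
others gives $\lfloor M/n\rfloor$ elements of $\Gamma\cap B$. This proves
\eqref{count}.

Integrating \eqref{count} over $t>0$ yields
$\sum_m x_m\le\sum_B\kappa_v(\gamma^a\delta^b)$. None of these
$\gamma^a\delta^b$ equals $1$, so summing over $v$ and using Lemma
\ref{local}(1) gives
\[
\tfrac12M^2[\gamma,\delta]\le
9Q^2\bigl(Qh(\gamma)+Qh(\delta)+1\bigr)+3M\log M.
\]
Since $M=Q^2$, the lemma follows.
\end{proof}

Let $\ord_\delta(\gamma)\in\{1,2,\dots,\infty\}$ be the order of $\gamma$ in
$F^*/\langle\delta\rangle$, and read $1/\infty$ as $0$.

\begin{lemma}\label{pairing}
If $\gamma,\delta\in F^*$ and $\delta$ is not a root of unity, then
\[
[\gamma,\delta]=\frac{h(\delta)}{\ord_\delta(\gamma)}+O(E(\gamma,\delta)).
\]
\end{lemma}

\begin{proof}
If the order is infinite, this is Lemma \ref{gcd}. Otherwise the group of
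pairs $(a,b)$ with $\delta^a=\gamma^b$ is generated by a single pair with
$b=\ord_\delta(\gamma)$, and $|a|h(\delta)=bh(\gamma)$. If this pair is not in
$B$, then $\gamma,\delta$ are not related and
$h(\delta)/b\le E(\gamma,\delta)$, so Lemma \ref{gcd} applies again.

Suppose then that $(a,b)\in B$, and write $(a,b)=(qa',qb')$ with
$q=\gcd(a,b)$. The element $\zeta=\delta^{a'}\gamma^{-b'}$ has order exactly
$q$. Let $I_m=\int\min(\kappa_v(\gamma^m),\kappa_v(\delta^m))$. If $q\nmid m$,
Lemma \ref{local} gives
\[
I_m\le\int\kappa_v(\zeta^m)+\log2Q\le1+\log2Q.
\]
If $q\mid m$, choose $x,y$ with $xb'+ya'=1$ and $|x|,|y|\le Q$, and put
$\xi=\delta^{mx}\gamma^{my}$. Then $\xi^{b'}=\delta^m$ and
$\xi^{a'}=\gamma^m$. By Lemma \ref{local}(2), applied in both directions, the
integrand of $I_m$ is within $\chi_v\log2Q$ of $\kappa_v(\xi)$. Hence
$I_m=mh(\delta)/b'+O(\log K)$. The multiples of $q$ up to $M$ add up to
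$M^2/(2q)+O(M)$, and the result follows.
\end{proof}

The next lemma says that, on average, two local terms are either nearly equal
or one of them is nearly zero. Put $\Delta(x,y)=\min(x,y,|x-y|)$.

\begin{lemma}\label{defect}
If neither of $\gamma,\delta\in F^*$ is a root of unity of order at most $M$,
then
\[
\frac1{M^2}\sum_{m=1}^M\int
\Delta\bigl(\kappa_v(\gamma^m),\kappa_v(\delta^m)\bigr)\ll E(\gamma,\delta).
\]
\end{lemma}

\begin{proof}
For unrelated elements use Lemma \ref{gcd}. Otherwise $\gamma^a=\delta^b$ with
$0<|a|,|b|\le Q$. If $\kappa_v(\gamma^m)$ and $\kappa_v(\delta^m)$ both exceed
$L_v(a)+L_v(b)$, then by Lemma \ref{local}(3) they differ by at most that
amount. So the integrand never exceeds $L_v(a)+L_v(b)$, and each integral is
at most $4\log Q$.
\end{proof}

For the next two lemmas, suppose that the $\gamma_i$ and $e_i$ satisfy the
hypotheses of Theorem \ref{indep}, that \eqref{relation} holds, and that
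$\gamma_1,\dots,\gamma_s,c\in F$. Number the $\gamma_i$ so that
$H=h(\gamma_1)$ is the largest of their heights. With
$c_v=\sum_ie_i\log^+|\gamma_i|_v-\log|c|_v$, relation \eqref{relation} gives
\begin{equation}\label{linear}
\sum_ie_i\lambda_v(\gamma_i^m)=mc_v\qquad(1\le m\le N).
\end{equation}

\begin{lemma}\label{drift}
We have $N\int|c_v|\ll D(H+\log K)$.
\end{lemma}

\begin{proof}
Fix $v$. For distinct primes $p,p'\le N$ we can write $1=xp+yp'$ with
$|x|+|y|\le2N$. By Lemma \ref{local}(2), for each $i$ at most one prime
$p\le N$ has $\kappa_v(\gamma_i^p)>\kappa_v(\gamma_i)+\chi_v\log2N$. By
Chebyshev's estimates, $(N/2,N]$ contains more than $K\ge s$ primes, so one of
them is exceptional for no $i$. Taking $m$ to be this prime in \eqref{linear},
we get
\[
\tfrac12N|c_v|\le\sum_i|e_i|\bigl(\kappa_v(\gamma_i)+\chi_v(1+\log2N)\bigr).
\]
Now sum over $v$.
\end{proof}

\begin{lemma}\label{smallheight}
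If $K$ is large enough in terms of $\varepsilon$, then $H\le K^{-4}$.
\end{lemma}

\begin{proof}
Suppose that $H>K^{-4}$. In particular $\gamma_1$ is not a root of unity. For
real numbers $t,x_1,\dots,x_s\ge0$ we have
\begin{equation}\label{truncate}
\Bigl|\sum_ie_i\min(t,x_i)\Bigr|\le
\Bigl|\sum_ie_ix_i\Bigr|+\sum_{i,j}|e_i|\,\Delta(x_i,x_j).
\end{equation}
Indeed, let $x_j$ be the largest $x_i$, which we may assume positive, and let
$\theta=\min(t,x_j)/x_j\in[0,1]$. The function $\min(t,x)-\theta x$ is
$1$-Lipschitz and vanishes at $0$ and $x_j$. Its absolute value at $x_i$ is
therefore at most $\Delta(x_i,x_j)$, which gives \eqref{truncate}.

Let $1\le n\le K^2$ and $1\le l\le K$. For $m\le M$, apply \eqref{truncate}
with $t=\kappa_v(\gamma_1^{nm})$ and $x_i=\kappa_v(\gamma_i^{lm})$. Since
$lm\le N$, equation \eqref{linear} and Lemmas \ref{local}(1) and \ref{drift}
give $\int|\sum_ie_ix_i|\ll D(H+\log K)$. Summing over $v$ and $m$ and using
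Lemma \ref{defect}, we obtain
\[
\sum_ie_i[\gamma_i^l,\gamma_1^n]\ll
D^2\Bigl(\frac H{K^2}+\frac{\log K}M\Bigr).
\]
Evaluate the left side by Lemma \ref{pairing}, noting that
$E(\gamma_i^l,\gamma_1^n)\ll H/K+(\log K)/M$, and divide by $H$. Since
$MH>K^2$ and $D\le K$, the result is
\begin{equation}\label{orders}
\sum_ie_i\,S_i(n,l)\lesssim\frac DK,\qquad\text{where}\quad
S_i(n,l)=\frac n{\ord_{\gamma_1^n}(\gamma_i^l)}.
\end{equation}

If $\gamma_i$ is a root of unity, then $\gamma_i^l$ has order greater than
$M$, so $S_i(n,l)\le K^{-4}$. If $\gamma_i$ and $\gamma_1$ are
multiplicatively independent, then $S_i(n,l)=0$. We may drop both kinds of
indices from \eqref{orders}. For each remaining $i$, the relations between
$\gamma_1$ and $\gamma_i$ are generated by one relation
$\gamma_1^a=\gamma_i^{\pm b}$ with $a,b\ge1$. The maximality of $H$ gives
$a\le b$, so $b=1$ exactly when $i=1$.

Put $l'=l/\gcd(l,b)$. We have $\gamma_i^{lj}\in\langle\gamma_1^n\rangle$ if
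and only if $lj=tb$ for an integer $t$ with $n\mid ta$. The least positive
such $t$ is $l'n/\gcd(n,al')$, and therefore
\[
S_i(n,l)=\frac{l\,\gcd(n,al')}{l'\,b}.
\]
The sum $\sum_{n\mid k}\mu(k/n)\gcd(n,x)$ equals $\varphi(k)$ if $k\mid x$ and
$0$ otherwise. Consequently
\begin{equation}\label{omega}
\begin{split}
\omega_i&:=\sum_{l\le K}\frac{\mu(l)}l\sum_{k\le K^2}
\frac{\mu(k)}{\varphi(k)}\sum_{n\mid k}\mu(k/n)\,S_i(n,l)\\
&\phantom{:}=\frac1b\sum_{l\le K}\frac{\mu(l)}{l'}
\sum_{k\mid al',\ k\le K^2}\mu(k).
\end{split}
\end{equation}

If $b\le K$, then $al'\le K^2$, so the last inner sum is $1$ when $a=1$ and
$l\mid b$, and is $0$ otherwise. As $\sum_{l\mid b}\mu(l)=0$ for $b>1$, we get
$\omega_1=1$ and $\omega_i=0$ for $i\ne1$. If $b>K$, then $al'\le b^2$, and
each value of $l'$ comes from at most $\tau(b)$ values of $l$. In that case
\[
|\omega_i|\le\frac{\tau(b)(1+\log b)}b\max_{x\le b^2}\tau(x)\lesssim\frac1K.
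\]

The absolute values of the coefficients in the first line of \eqref{omega} add
up to at most $\sum_{l\le K}l^{-1}\sum_{k\le K^2}\tau(k)/\varphi(k)\lesssim1$.
Thus \eqref{orders} gives $\sum_ie_i\omega_i\lesssim D/K$, and so
$1\le|e_1|\lesssim D/K\le K^{-\varepsilon}$. This is impossible for large $K$.
\end{proof}

We turn to numbers of small height. Let $\mathbb E$ denote the average over
pairs $(\sigma,m)$ in which $\sigma$ is a uniformly chosen embedding
$F\to\mathbb C$ and, independently, $m\in\{1,\dots,K\}$ has probability
$w_m=2(K+1-m)/(K(K+1))$. The harmonic function $P(z)=\sum_mw_m\re z^m$
satisfies Fej\'er's identity
\begin{equation}\label{kernel}
P(e^{i\theta})+\frac1K=
\frac{\sin^2((K+1)\theta/2)}{K(K+1)\sin^2(\theta/2)},
\end{equation}
so $P\ge-1/K$ on the closed unit disc. To $\gamma\in F^*$ we attach two
functions of $(\sigma,m)$:
\[
\Theta(\gamma)=\cos(m\arg\sigma\gamma),\qquad
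\Lambda(\gamma)=\lambda_\sigma(\gamma^m).
\]
Finally, put $\rho=1-1/K$, so that $\sum_{k\ge1}\rho^k/k=\log K$ and
$\sum_{k\ge1}\rho^k\le K$.

\begin{lemma}\label{fejer}
If $\gamma\in F^*$ and $\gamma\ne1$, then
\begin{equation}\label{equi}
\mathbb E\,\Theta(\gamma)\ll Kh(\gamma)+\frac{\log K}K.
\end{equation}
If moreover $\gamma^m\ne1$ for $1\le m\le K$, then
\begin{equation}\label{smooth}
\mathbb E\,\Bigl|\Lambda(\gamma)-\sum_{k\ge1}\frac{\rho^k}k
\Theta(\gamma^k)\Bigr|\ll K^2h(\gamma)+\frac{\log K}K.
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma$ is a root of unity of order $q$ with $2\le q\le K$, then
$\sigma\gamma$ is uniformly distributed over the primitive $q$-th roots of
unity. By \eqref{kernel},
\[
0\le\mathbb E\,\Theta(\gamma)+\frac1K\le
\frac1{K^2\varphi(q)}\sum_{j=1}^{q-1}\frac1{\sin^2(\pi j/q)}
\ll\frac{q^2}{K^2\varphi(q)}\ll\frac{\log K}K.
\]

Assume now that $\gamma^m\ne1$ for $1\le m\le K$. Let $z$ be whichever of
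$\sigma\gamma$ and $1/\overline{\sigma\gamma}$ lies in the closed unit disc.
It has the same argument as $\sigma\gamma$, and
\[
\Lambda(\gamma)=-\log|1-z^m|=Y+\sum_{k\ge1}\frac{\rho^k}k\re z^{km},
\qquad Y=\log\Bigl|\frac{1-\rho z^m}{1-z^m}\Bigr|.
\]
On the unit disc $|1-w|\le\frac2{1+\rho}|1-\rho w|$, so $Y\ge-1/K$. Since
$\lambda_v\ge0$ at finite places, we also have
$\mathbb E\,\Lambda(\gamma)\le Kh(\gamma)$. Hence
\[
\mathbb E\Bigl(Y+\frac1K\Bigr)+\sum_{k\ge1}\frac{\rho^k}k
\Bigl(\mathbb E\re z^{km}+\frac1K\Bigr)\le Kh(\gamma)+\frac{1+\log K}K.
\]
Every term on the left is nonnegative, because $\mathbb E\re z^{km}$ is an
average of values $P(z^k)$. Thus $\mathbb E|Y|$ and $\mathbb E\re z^m$ are
both $O(Kh(\gamma)+(\log K)/K)$. The two estimates now follow from
\[
\mathbb E\,|\re z^{km}-\Theta(\gamma^k)|\le\mathbb E\,(1-|z|^{km})
\le kK\,\mathbb E\,\bigl|\log|\sigma\gamma|\bigr|\le2kKh(\gamma).\qedhere
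\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Suppose that \eqref{relation} holds. For fixed $K$ and $e_i$, this relation
and the hypotheses on the $\gamma_i$ and $c$ form a finite system of
polynomial equations and inequations over $\mathbb Q$. By the Nullstellensatz
the system has a solution in a number field $F$, and we work with that
solution. By Lemma \ref{smallheight}, all the $\gamma_i$ have height at most
$K^{-4}$.

Let $1\le l\le K$. Equation \eqref{linear} and Lemma \ref{drift} give
\[
\mathbb E\,\Bigl|\sum_ie_i\Lambda(\gamma_i^l)\Bigr|\le K^2\int|c_v|
\lesssim\frac DK.
\]
As $h(\gamma_i^l)\le K^{-3}$, it follows from \eqref{smooth} that
\[
\mathbb E\,\Bigl|\sum_ie_i\sum_{k\ge1}\frac{\rho^k}k
\Theta(\gamma_i^{kl})\Bigr|\lesssim\frac DK.
\]
Multiply the function inside the absolute value by the bounded function
$2\Theta(\gamma_1)$ and average, using
$2\Theta(\gamma)\Theta(\delta)=\Theta(\gamma\delta)+\Theta(\gamma/\delta)$.
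The average of $\Theta(\gamma_i^{kl}\gamma_1^{\pm1})$ is $1$ if
$\gamma_i^{kl}\gamma_1^{\pm1}=1$. Otherwise it is $O(k/K^2+(\log K)/K)$ by
\eqref{equi}, and the total contribution of such terms is $\lesssim D/K$. Let
\[
J_i=\{n\ge1:\gamma_i^n=\gamma_1\text{ or }\gamma_i^n=\gamma_1^{-1}\}.
\]
Since $\gamma_1\ne\gamma_1^{-1}$, we have shown that
\[
\sum_ie_i\sum_{k:\ kl\in J_i}\frac{\rho^k}k\lesssim\frac DK.
\]
Multiplying by $\mu(l)/l$ and summing over $l\le K$ gives
\begin{equation}\label{last}
\sum_ie_i\sum_{n\in J_i}W(n)\lesssim\frac DK,\qquad\text{where}\quad
W(n)=\frac1n\sum_{l\mid n,\ l\le K}\mu(l)\rho^{n/l}.
\end{equation}

We have $W(1)=\rho$. For $2\le n\le K$ we may replace $\rho^{n/l}$ by
$\rho^{n/l}-1$ in the sum, which shows that $|W(n)|\le\tau(n)/K$. For $n>K$ we
have $|W(n)|\le\tau(n)n^{-1}e^{-n/K^2}$. Thus
$W(n)\lesssim K^{-1}e^{-n/K^2}$ for all $n\ge2$. Since $\gamma_i^m\ne1$ for
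$1\le m\le N$, the set $J_i$ contains at most two of any $N$ consecutive
integers. So the terms with $n\ge2$ contribute $\lesssim D/K$ to \eqref{last}.

Finally, $1\in J_i$ exactly when $i=1$. We conclude that
$\rho|e_1|\lesssim D/K\le K^{-\varepsilon}$, which is impossible for large
$K$.
\end{proof}

\section{Cyclic Resultants and Cyclotomic Norms}\label{norms}

By \eqref{rm}, each $r_m$ is multiplicative. Checking on linear factors, we
find that for $t\in\mathbb C^*$ and $u(0)\ne0$,
\begin{equation}\label{rules}
r_m(t)=t^m,\qquad r_m(x)=-1,\qquad r_m(u^*)=(-1)^{(m+1)\deg u}\,r_m(u).
\end{equation}
The $n$-th \emph{cyclotomic norm} of $f$ is $R_n(f)=\prod_\zeta f(\zeta)$,
where $\zeta$ runs over the primitive $n$-th roots of unity. It is a form of
degree $\varphi(n)$ in the coefficients. If $\deg f=d$, then
\[
r_m(f)=(-1)^{md}\prod_{n\mid m}R_n(f).
\]
So if the first $n$ norms of $f$ are nonzero, another polynomial of degree $d$
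has the same first $n$ resultants exactly when it has the same first $n$
norms.

The closures of the four families in Theorem \ref{generic} are affine spaces.
Writing $d=2k$ in the last two cases, they are
\begin{align*}
X_1&=\{f:\deg f\le d\},&
X_3&=\{x^kp(x+x^{-1}):p\text{ monic},\ \deg p=k\},\\
X_2&=\{f:f\text{ monic},\ \deg f=d\},&
X_4&=\{x^kp(x+x^{-1}):\deg p\le k\}.
\end{align*}
Let $X$ be any one of them. Then $\dim X=\nu-1$.

For $f=x^kp(x+x^{-1})$, let $T_n(p)$ be the product of the values of $p$ at
the distinct numbers $2\cos(2\pi j/n)$ with $\gcd(j,n)=1$. Then
\begin{equation}\label{squares}
R_1=T_1=p(2),\qquad (-1)^kR_2=T_2=p(-2),\qquad R_n=T_n^2\quad(n\ge3).
\end{equation}

The count in the next lemma is the one predicted from B\'ezout's theorem in
the introduction of \cite{ck}.

\begin{lemma}\label{proper}
The map $(R_1,\dots,R_{\nu-1}):X\to\mathbb C^{\nu-1}$ is proper, and its
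generic fiber has $\varphi(1)\cdots\varphi(\nu-1)$ points.
\end{lemma}

\begin{proof}
The vector space parallel to $X$ consists of the polynomials of degree at most
$\nu-2$ in the first two cases, and of the $x^kp(x+x^{-1})$ with
$\deg p\le\nu-2$ in the others. The part of degree $\varphi(n)$ of $R_n|_X$ is
the restriction of $R_n$ to this space. At a common zero of these $\nu-1$
forms, the polynomial (respectively $p$) has $\nu-1$ distinct roots, so it is
zero. Hence $\max_{n<\nu}|R_n(f)|$ tends to infinity with $f\in X$, and the
map is proper. For the same reason no fiber has points at infinity. B\'ezout's
theorem gives the count with multiplicity, and a generic fiber is reduced.
\end{proof}

For $f\in X$ let
\[
\mathcal F(f)=\{g\in X:R_n(g)=R_n(f)\text{ for }1\le n\le\nu\}.
\]
By properness, any Euclidean neighborhood of $\mathcal F(f_0)$ contains
$\mathcal F(f)$ for all $f$ close enough to $f_0$. We now choose an $f_0$ for
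which $\mathcal F(f_0)$ can be controlled. Put $\zeta_n=e^{2\pi i/n}$ and
$y_n=2\cos(2\pi/n)$, and let
\[
I=\{2,\dots,\nu\}\ \text{ for }X_2,X_3,\qquad
I=\{3,\dots,\nu\}\ \text{ for }X_1,X_4.
\]
For $X_1$ and $X_2$ take $f_0=\prod_{n\in I}(x-\zeta_n)$. For $X_3$ and $X_4$
take $f_0=x^kp_0(x+x^{-1})$, where $p_0=\prod_{n\in I}(y-y_n)$.

\begin{lemma}\label{fiber}
For $X_1$ and $X_2$, every element of $\mathcal F(f_0)$ has the form
$t\prod_{n\in I}(x-\zeta_n^{\pm1})$ with $t\ne0$, and for $X_1$ there are at
most $2^{d-1}$ elements. For $X_3$ and $X_4$ we have
$\mathcal F(f_0)=\{f_0\}$.
\end{lemma}

\begin{proof}
Let $g\in\mathcal F(f_0)$. Then $g(1)=f_0(1)\ne0$, $g(-1)=f_0(-1)$, and
$R_n(g)=0$ for $n\in I$.

For $X_1$ and $X_2$ we have $|I|=d$, so $g=t\prod_{n\in I}(x-e^{i\theta_n})$,
where $e^{i\theta_n}$ has order $n$ and $2\pi/n\le|\theta_n|\le\pi$. In the
two cases, respectively,
\[
\frac{g(1)}{g(-1)}=\prod_{n\in I}i\tan\frac{\theta_n}2,\qquad
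|g(1)|=\prod_{n\in I}2\sin\frac{|\theta_n|}2.
\]
The modulus of each factor is positive and strictly increasing in
$|\theta_n|$. Comparison with $f_0$ forces $\theta_n=\pm2\pi/n$ for all $n$.
For $X_1$, the first formula also shows that the number of minus signs is
even, and $g(1)$ determines $t$.

For $X_3$ and $X_4$ we have $|I|=k$, so $g$ corresponds to
$p=t\prod_{n\in I}(y-z_n)$ with $-2\le z_n\le y_n$, and $z_n>-2$ if $n\ge3$.
In the two cases, respectively,
\begin{equation}\label{T1}
T_1=\prod_{n\in I}(2-z_n),\qquad T_1=T_2\prod_{n\in I}\frac{z_n-2}{z_n+2}.
\end{equation}
The modulus of each factor is positive and strictly decreasing in $z_n$. So
$z_n=y_n$ for all $n$, and then $T_1$ gives $t=1$.
\end{proof}

\begin{lemma}\label{etale}
Let $I$ be a set of $d$ integers greater than $1$, and let
$g=t\prod_{n\in I}(x-\xi_n)$, where $t\ne0$ and $\xi_n$ is a primitive $n$-th
root of unity. Then $(R_n)_{n\in\{1\}\cup I}$ is injective on a neighborhood
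of $g$ in $X_1$.
\end{lemma}

\begin{proof}
For $n\in I$, exactly one of the linear factors of $R_n$ vanishes at $g$. The
derivative of $R_n$ at $g$ in a direction $q\in X_1$ is therefore a fixed
nonzero multiple of $q(\xi_n)$. The derivative of $R_1$ is $q(1)$. So an
element of the kernel of the differential has $d+1$ distinct roots and is
zero. Now apply the inverse function theorem.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorems \ref{main} and \ref{real}]
Define $\varepsilon'$ by $7/(1-\varepsilon')=7+\varepsilon$. Let $K$ be the
least integer with $K\ge K_0(\varepsilon')$ and $K^{1-\varepsilon'}\ge4d$.
For a suitable effective $C(\varepsilon)$ we have
$K^7\le C(\varepsilon)d^{7+\varepsilon}\le N$.

Suppose that $r_m(f)^2=r_m(g)^2\ne0$ for $1\le m\le N$. This covers both
condition (1) of Theorem \ref{main} and the hypothesis of Theorem \ref{real}.
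No root of $f$ or $g$ is then a root of unity of order at most $N$. Consider
the pairs $\{\gamma,\gamma^{-1}\}\subset\mathbb C^*$ that contain different
numbers of roots of $f$ and of $g$, counted with multiplicity. Let
$\gamma_1,\dots,\gamma_s$ represent these pairs, and let $e_i$ be twice the
difference of the two numbers. Then $\sum_i|e_i|\le4d$. Since
$(\gamma^{-m}-1)^2=\gamma^{-2m}(\gamma^m-1)^2$, the equations
$r_m(f)^2/r_m(g)^2=1$ take the form \eqref{relation} for some
$c\in\mathbb C^*$. Theorem \ref{indep} forces $s=0$.

Thus the nonzero roots of $f$ are obtained by inverting some of the nonzero
roots of $g$. Let $u$ be the monic factor of $g$ formed from the roots that
are inverted. Then
\[
g=x^{l_2}vu,\qquad f=t\,x^{l_1}vu^*
\]
for some $v\in\mathbb C[x]$, $t\in\mathbb C^*$ and $l_1,l_2\ge0$. For any pair
of this shape, \eqref{rules} gives
\begin{equation}\label{signs}
r_m(f)=t^m(-1)^{l_1-l_2+(m+1)\deg u}\,r_m(g)\qquad(m\ge1).
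\end{equation}
The case $m=1$ shows that $t=\pm1$, and Theorem \ref{real} follows.

Under condition (1) of Theorem \ref{main}, the case $m=1$ gives
$t=(-1)^{l_2-l_1}$, and the case $m=2$ gives $l_2-l_1\equiv\deg u\pmod2$. So
(1) implies (3). By \eqref{signs}, (3) implies (2), which contains (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
A generic $f\in X$ has degree $d$ and nonzero $R_1,\dots,R_\nu$, so we may
work with norms. A generic fiber of the map in Lemma \ref{proper} misses the
locus $\deg f<d$, since that locus has dimension less than $\nu-1$. This
proves the assertion about $\nu-1$ resultants.

For any integer $j$, the set of $f\in X$ with $|\mathcal F(f)|>j$ is
constructible by Chevalley's theorem. If it misses a nonempty Euclidean open
set, it lies in a proper subvariety. It is therefore enough to bound
$|\mathcal F(f)|$ on a nonempty open set of $f$ near $f_0$.

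(1) By Lemmas \ref{fiber} and \ref{etale}, $\mathcal F(f_0)$ is covered by at
most $2^{d-1}$ open sets on each of which $(R_1,\dots,R_\nu)$ is injective.
Hence $|\mathcal F(f)|\le2^{d-1}$ for $f$ near $f_0$. Conversely, a generic
$f$ has $2^{d-1}$ factorizations $f=vu$ with $u$ monic of even degree. As in
\cite[Corollary 1.5]{hillar}, the polynomials $vu^*$ are distinct and of
degree $d$, and by \eqref{rules} they have the same full sequence as $f$.

(2) Let $f$ be monic and close to $f_0$, and assume that no nonempty set of
its roots has product $1$. This excludes only a proper subvariety. Let
$g\in\mathcal F(f)$. By properness and Lemma \ref{fiber}, we have
$g=\prod_{n\in I}(x-\beta_n)$, and there is a set $S\subseteq I$ such that
$\beta_n$ is close to $\zeta_n^{-1}$ for $n\in S$ and close to $\zeta_n$ for
$n\notin S$. Since $2\in I$ and $\zeta_2=\zeta_2^{-1}$, we may take $|S|$ to
be even. Put
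\[
\tilde g=\prod_{n\in I\setminus S}(x-\beta_n)\prod_{n\in S}(1-\beta_nx)\in X_1.
\]
By \eqref{rules}, $\tilde g$ has the same resultants as $g$. Excluding the
further subvariety on which $R_1(f)\cdots R_\nu(f)=0$, we see that $\tilde g$
has the same first $\nu$ norms as $f$. Its roots are close to those of $f_0$,
and $\tilde g(1)=f(1)$ is close to $f_0(1)\ne0$. Hence $\tilde g$ is close to
$f_0$ in $X_1$, and Lemma \ref{etale} gives $\tilde g=f$.

Comparing leading coefficients, we find $\prod_{n\in S}\beta_n=1$. The numbers
$\beta_n^{-1}$ with $n\in S$ are roots of $f$, so $S$ is empty. Thus
$g=\tilde g=f$.

(3) and (4) We identify $f$ with $p$. Near $p_0$, the roots $z_n$ ($n\in I$),
together with $T_2$ in part (4), are analytic coordinates on $X$. For
$n\in I$, the function $T_n$ is $z_n-y_n$ times a function that does not
vanish at $p_0$. So the matrix $(\partial T_n/\partial z_j)_{n,j\in I}$ is
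diagonal and invertible at $p_0$, and we may replace the coordinates $z_n$ by
$t_n=T_n$.

On a small polydisc about $p_0$ in the new coordinates, write $T_1=G(t)$, where
$t=(t_n)_{n\in I}$ and the coordinate $T_2$ of part (4) is suppressed. The
point $p_0$ has $t=0$. By \eqref{T1}, each $\partial T_1/\partial z_n$ is
nonzero at $p_0$, and hence so is each $\partial G/\partial t_n$. It follows
that for every vector of signs $e=(e_n)_{n\in I}\ne(1,\dots,1)$, the analytic
function $G(et)-G(t)$ is not identically zero, where $et=(e_nt_n)_{n\in I}$.

Let $f$ be close to $f_0$ and outside the zero sets of these finitely many
functions, and let $t$ be its coordinate vector. By properness and Lemma
\ref{fiber}, any $g\in\mathcal F(f)$ lies in the polydisc. By \eqref{squares},
$g$ has the same $T_1$ and $T_2$ as $f$, and its coordinate vector is $et$ for
some vector of signs $e$. Then $G(et)=G(t)$, so $e=(1,\dots,1)$ and $g=f$.
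\end{proof}

\section{Reconstructing polynomials from few resultants}\label{reconstruction}

Hillar \cite[\S5]{hillar} recovers a monic or reciprocal polynomial by a
Gr\"obner basis computation with $2^{d+1}$ resultants. By Theorem
\ref{generic}, for generic data the first $\nu$ of his equations already have
a unique solution of degree $d$ in the family. The short inversion formulas
found in low degree in \cite{hillar,hl} also have analogs in every degree.

\begin{corollary}
In parts \textup{(2)}, \textup{(3)} and \textup{(4)} of Theorem
\ref{generic}, each coefficient of $f$ is a rational function of
$r_1,\dots,r_\nu$ with rational coefficients.
\end{corollary}

\begin{proof}
The map $(r_1,\dots,r_\nu)$ is defined over $\mathbb Q$ and is generically
injective on complex points. In characteristic zero such a map is birational
onto its image, and its inverse is defined over the same field.
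\end{proof}

Without genericity we have not determined the optimal number of resultants.
Let $N(d)$ be the least $N$ for which the conclusion of Theorem \ref{main}
holds in degree at most $d$. Theorems \ref{main} and \ref{generic} give
\[
d+2\le N(d)\le C(\varepsilon)\,d^{7+\varepsilon}\qquad(d\ge4),
\]
and we do not expect the exponent $7$ to be sharp.

\begin{question}
Is $N(d)=O(d)$?
\end{question}

\end{document}
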